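\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Uniformly convex and uniformly smooth renorming for power bounded operators and bounded semigroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
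\maketitle

\noindent\textbf{Abstract:} {\small We prove that every power bounded operator, and every bounded one-parameter semigroup, on a superreflexive Banach space is contractive for an equivalent norm which is uniformly convex and uniformly smooth, with moduli of power type. Thus Sz.-Nagy's similarity problem, whose answer is negative for Hilbert norms, has a positive answer for uniformly convex norms. The norm is obtained from an estimate on the variation of constants formula with random forcing. We then show that the theorem fails for two commuting operators on Hilbert space, even if each is similar to a contraction. Applications are given to exponential dichotomies and to ergodic averages.}

\vspace{0.3cm}
\noindent\textbf{AMS Subject Classification}: 46B03, 47D06, 47A35, 34D09

\tableofcontents

\section{Introduction}

The subject of this article is the linear dynamical system
\begin{equation}\label{1.1}
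u(t)=S(t)x,\qquad t\in\T,\quad x\in X,
\end{equation}
where $(X,\|\cdot\|)$ is a real or complex Banach space and the time set $\T$ is either $\N=\{0,1,\dots\}$ or $[0,+\infty)$. In the first case $S(n)=T^n$ for a single operator $T$. The second case covers the Cauchy problem $u'=Au$. We work under two assumptions.

\begin{assumption}\label{A1}
The family $\{S(t)\}_{t\in\T}\subset\cL(X)$ satisfies $S(0)=I$ and, for some $M\ge1$,
\[
S(t+s)=S(t)S(s)\quad\text{and}\quad\|S(t)\|\le M,\qquad\forall t,s\in\T.
\]
\end{assumption}

No continuity in $t$ is required.

\begin{assumption}\label{A2}
The space $X$ is superreflexive. Equivalently \cite{Enflo}, it has an equivalent uniformly convex norm.
\end{assumption}

Under Assumption \ref{A1} the semigroup is contractive for the equivalent norm
\begin{equation}\label{1.2}
\cN(x):=\sup_{t\in\T}\|S(t)x\|.
\end{equation}
This norm need not be strictly convex or smooth, even if $\|\cdot\|$ is Euclidean. The problem is to decide whether \emph{one and the same} equivalent norm can be uniformly convex and make the semigroup contractive.

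For Hilbert norms this is Sz.-Nagy's similarity problem. The answer is positive for bounded one-parameter groups \cite{SzN}, and negative for power bounded operators (Foguel \cite{Foguel}) and for bounded $C_0$-semigroups (Packel \cite{Packel}). For uniformly convex norms the answer is again positive for groups \cite{BFGM}. To our knowledge the case of semigroups has remained open, even for one power bounded operator on $\ell^2$. We solve it in the following quantitative form.

\begin{definition}\label{D1}
Let $1<p\le2\le q<+\infty$ and $C\ge1$. A norm $|\cdot|$ on $X$ is $p$-smooth with constant $C$ if
\begin{equation}\label{1.3}
\tfrac12\big(|x+y|^p+|x-y|^p\big)\le|x|^p+C^p|y|^p,\qquad\forall x,y\in X,
\end{equation}
and it is $q$-convex with constant $C$ if
\begin{equation}\label{1.4}
|x|^q+C^{-q}|y|^q\le\tfrac12\big(|x+y|^q+|x-y|^q\big),\qquad\forall x,y\in X.
\end{equation}
\end{definition}

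These properties imply uniform smoothness and uniform convexity, respectively. Here is the first main result.

\begin{theorem}[Renorming]\label{TH1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $\varepsilon>0$. There are $p\in(1,2]$, $q\in[2,+\infty)$ and $C\ge1$, depending only on $X$, $M$ and $\varepsilon$, and a norm $|\cdot|$ on $X$, such that
\begin{itemize}
\item[i)] $|S(t)x|\le|x|$ for all $t\in\T$ and $x\in X$;
\item[ii)] $|\cdot|$ is both $p$-smooth and $q$-convex with constant $C$;
\item[iii)] $\cN(x)\le|x|\le(1+\varepsilon)\cN(x)$ for all $x\in X$.
\end{itemize}
\end{theorem}

By rescaling, every $C_0$-semigroup on a superreflexive space with $\|S(t)\|\le Me^{\omega t}$ satisfies $|S(t)|\le e^{\omega t}$ in such a norm, with the same $\omega$.

The theorem for groups in \cite{BFGM} holds for every bounded group of operators. The second main result shows that for semigroups one cannot go beyond one parameter.

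\begin{theorem}\label{TH2}
For each $\delta>0$ there are commuting operators $T_1,T_2$ on a separable Hilbert space such that
\begin{itemize}
\item[i)] $\|T_1^mT_2^n\|\le1+\delta$ for all $m,n\in\N$;
\item[ii)] each of $T_1$ and $T_2$ is similar to a contraction;
\item[iii)] an equivalent norm for which $T_1$ and $T_2$ are both contractions is neither uniformly convex nor uniformly smooth.
\end{itemize}
\end{theorem}

The closest earlier work is that of Arhancet, Fackler and Le Merdy \cite{AFLM}. They obtain a contractive uniformly convex renorming for bounded analytic semigroups and for Ritt operators, assuming a bounded $H^\infty$ functional calculus. Theorem \ref{TH1} requires neither analyticity nor a functional calculus. Their proof goes through a dilation, and Proposition \ref{P63} shows that in general no dilation to a bounded group on a reflexive space exists. Guirao and H\'ajek \cite{GH} proved that a Schauder basis of a superreflexive space is monotone for some equivalent uniformly convex norm, and for some uniformly smooth one. We recover this in Corollary \ref{C53}. Pisier \cite{Pisier98} constructed two commuting operators which are separately, but not jointly, similar to contractions. Theorem \ref{TH2} strengthens that statement and gives it an elementary proof.

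The exponents in Theorem \ref{TH1} cannot be chosen in terms of $X$ alone. That $p=2$ can be impossible on Hilbert space already follows from the examples of Veraar and van Winden \cite{VW} and the maximal inequality for contraction semigroups on $2$-smooth spaces (see \cite{NV}). Proposition \ref{P62} rules out every fixed $p$ and $q$.

Our strategy has a parallel in the work of Magal and Seydi \cite{MS} on exponential dichotomies. Following Perron's method, they read a structural property of the homogeneous equation from the response of the forced equation. They bound this response uniformly in time by cutting the variation of constants formula into blocks, transporting each block by the free evolution, and summing a geometric series. We prove a block estimate for (\ref{1.1}) forced by random impulses. There is no exponential decay here, so the gain between consecutive blocks must have another origin. It comes from uniform convexity, as in the estimates for bases of Gurari\u{\i}--Gurari\u{\i} \cite{GG} and James \cite{James}. The new point is Lemma \ref{L32}, where the semigroup itself, run up to a suitable time, replaces the basis projections. The passage from a martingale estimate to a norm follows Pisier \cite{Pisier75}.

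Section \ref{S2} collects facts on superreflexive spaces. The forced equation is estimated in Section \ref{S3}, and Theorem \ref{TH1} is proved in Section \ref{S4}. Section \ref{S5} contains the applications. The examples, including the proof of Theorem \ref{TH2}, are in Section \ref{S6}.

\section{Preliminaries}\label{S2}

If $X$ is superreflexive, then it is reflexive, and $X^*$ and $\ell^2(\Lambda;X)$ are superreflexive for every set $\Lambda$ (see \cite{Pisier16}). We need the following theorem of Pisier \cite{Pisier75}.

\begin{theorem}\label{T21}
Under Assumption \ref{A2} there are $r\in(1,2]$ and $D\ge1$ such that
\begin{equation}\label{2.1}
\E\Big\|\sum_{j=1}^n\xi_j\Big\|^r\le D^r\sum_{j=1}^n\E\|\xi_j\|^r
\end{equation}
for every finite sequence of $X$-valued martingale differences $\xi_j$.
\end{theorem}

\begin{lemma}\label{L22}
Let $\|\cdot\|$ be uniformly convex, $r>1$ and $M\ge1$. For every sufficiently small $\eta>0$ and all $u,v\in X$,
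\[
\|u\|^r+\|v\|^r\le2\ \text{ and }\ \Big\|\frac{u+v}2\Big\|^r>1-\eta\quad\Longrightarrow\quad\|u-v\|<\frac1{8M}.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_k,v_k$ with $\eta_k\to0$, and we may assume that $\|u_k\|\to a$ and $\|v_k\|\to b$. Then $a^r+b^r\le2\le a+b$, which forces $a=b=1$. Uniform convexity now gives $\|u_k-v_k\|\to0$, a contradiction.
\end{proof}

Write $\ell^p_2(X)$ and $L^p_2(X)$ for $X\times X$ with the $L^p$ norm of the counting measure and of the uniform probability on two points, respectively. Inequalities (\ref{1.3}) and (\ref{1.4}) say that the maps
\begin{equation}\label{2.2}
\begin{array}{ll}
\ell^p_2(X)\to L^p_2(X),&\quad(x,y)\mapsto(x+C^{-1}y,\;x-C^{-1}y),\\[1mm]
L^q_2(X)\to\ell^q_2(X),&\quad(u,v)\mapsto\big(\tfrac{u+v}2,\;C^{-1}\tfrac{u-v}2\big)
\end{array}
\end{equation}
are contractions. Taking adjoints, we see that the dual of a $p$-smooth norm is $\frac p{p-1}$-convex with the same constant \cite{BCL}. For $p=1$ and $q=\infty$ the maps (\ref{2.2}) are always contractions, so we agree that every norm is $1$-smooth and $\infty$-convex with any constant $C\ge1$. The next lemma is standard (compare \cite{CR}).

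\begin{lemma}\label{L23}
Let $|\cdot|_0$ and $|\cdot|_1$ be equivalent norms on a complex Banach space $X$, and let $|\cdot|_\theta$, $0<\theta<1$, be the complex interpolation norm.
\begin{itemize}
\item[i)] A contraction for both $|\cdot|_0$ and $|\cdot|_1$ is a contraction for $|\cdot|_\theta$.
\item[ii)] If $a|\cdot|_0\le|\cdot|_1\le b|\cdot|_0$, then $a^\theta|\cdot|_0\le|\cdot|_\theta\le b^\theta|\cdot|_0$.
\item[iii)] If $|\cdot|_i$ is $p_i$-smooth and $q_i$-convex with constant $C$ for $i=0,1$, then $|\cdot|_\theta$ is $p$-smooth and $q$-convex with constant $C$, where
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The complex method is exact of exponent $\theta$ \cite[Theorem 4.1.2]{BL}. This gives i), and it gives ii) when applied to the identity. For iii), apply it to the maps (\ref{2.2}) and use the isometric identification of the interpolation spaces between vector valued $L^p$ spaces \cite[Theorem 5.1.2]{BL}.
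\end{proof}

\section{An estimate for the variation of constants formula}\label{S3}

Assumptions \ref{A1} and \ref{A2} are in force throughout this section. All probability spaces are finite, and all their points have positive mass.

\begin{definition}\label{D31}
A forcing of length $n$ consists of a filtration $\F_0\subset\dots\subset\F_n$, of $X$-valued random variables $\xi_1,\dots,\xi_n$, and of $\T$-valued random variables $\sigma_1\le\dots\le\sigma_n\le\tau$, such that for $1\le j\le n$
\begin{itemize}
\item[i)] $\xi_j$ is $\F_j$-measurable and $\E(\xi_j\mid\F_{j-1})=0$;
\item[ii)] $\sigma_j$ is $\F_{j-1}$-measurable.
\end{itemize}
Its response is
\begin{equation}\label{3.1}
z:=\sum_{j=1}^nS(\tau-\sigma_j)\xi_j.
\end{equation}
The forcing is dyadic if the probability space is $\{-1,1\}^n$ with the uniform measure, $\F_j$ is generated by the coordinates $\omega_1,\dots,\omega_j$, and $\xi_j=\omega_jd_j$ with $d_j$ measurable for $\F_{j-1}$.
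\end{definition}

Formula (\ref{3.1}) is the variation of constants formula for (\ref{1.1}) with an impulse $\xi_j$ at each time $\sigma_j$. The observation time $\tau\ge\sigma_n$ is an arbitrary random variable. For this reason (\ref{3.1}) is not a sum of martingale differences, and (\ref{2.1}) does not apply to it.

The goal of this section is Proposition \ref{P35}. Up to the value of the constant, its statement is unaffected by an equivalent change of norm. We therefore assume in this section that $\|\cdot\|$ is uniformly convex, and $M$, $\cN$, $r$, $D$ refer to this norm. Fix $\eta\in(0,1/8]$ as in Lemma \ref{L22}, small enough that
\begin{equation}\label{3.2}
2^{r-1}(1-\eta)=2^\gamma\quad\text{with}\quad0<\gamma<r-1.
\end{equation}
Let $\Gamma(n)$ be the least constant such that
\[
\E\|z\|^r\le\Gamma(n)\sum_{j=1}^n\E\|\xi_j\|^r
\]
for all forcings of length $n$. The triangle and H\"older inequalities give $\Gamma(n)\le M^rn^{r-1}$. Replacing $\tau$ by $\tau+h$ replaces $z$ by $S(h)z$, and $h$ may be chosen separately at each point of the probability space. Hence we also have
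\begin{equation}\label{3.3}
\E\,\cN(z)^r\le\Gamma(n)\sum_{j=1}^n\E\|\xi_j\|^r.
\end{equation}

\begin{lemma}\label{L32}
For every $n\ge1$,
\[
\Gamma(2n)\le2^\gamma\,\Gamma(n)+(8DM)^r.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: two blocks.} Take a forcing of length $2n$ and put $\sigma:=\sigma_{n+1}$. Its response is $z=u+v$, where
\[
x:=\sum_{j=1}^nS(\sigma-\sigma_j)\xi_j,\qquad u:=S(\tau-\sigma)x,\qquad v:=\sum_{j=n+1}^{2n}S(\tau-\sigma_j)\xi_j.
\]
Both $x$ and $v$ are responses of forcings of length $n$. Set $a:=\cN(x)$, so that $\|u\|\le a$. By (\ref{3.3}),
\begin{equation}\label{3.4}
\E\big(a^r+\|v\|^r\big)\le\Gamma(n)\sum_{j=1}^{2n}\E\|\xi_j\|^r.
\end{equation}

\textit{Step 2: a time which separates the blocks.} Let $G$ be the event $\{\|u\|\ge a/2\}$. On each atom $B$ of $\F_n$ the variables $\sigma$, $x$ and $a$ are constant. Define $\tau^*$ on $B$ as the largest value of $\tau$ on $B\cap G$, or as $\sigma$ if $B\cap G$ is empty. Then $\tau^*$ is $\F_n$-measurable, and
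\begin{equation}\label{3.5}
\tau\le\tau^*\quad\text{and}\quad\|S(\tau^*-\sigma)x\|\ge a/2\qquad\text{on }G.
\end{equation}
Put
\[
w:=\sum_{j=n+1}^{2n}\one_{\{\sigma_j\le\tau^*\}}S(\tau^*-\sigma_j)\xi_j,
\]
where a term is zero if $\sigma_j>\tau^*$. The operator acting on $\xi_j$ is $\F_{j-1}$-measurable. So $w$ is a sum of martingale differences, and (\ref{2.1}) gives
\begin{equation}\label{3.6}
\E\|w\|^r\le(DM)^r\sum_{j=n+1}^{2n}\E\|\xi_j\|^r.
\end{equation}
On $G$ all the indicators equal $1$, so that $S(\tau^*-\tau)(u-v)=S(\tau^*-\sigma)x-w$. By (\ref{3.5}),
\begin{equation}\label{3.7}
\|w\|\ge a/2-M\|u-v\|\qquad\text{on }G.
\end{equation}

\textit{Step 3: a pointwise inequality.} We claim that at every point of the probability space
\begin{equation}\label{3.8}
\|u+v\|^r\le2^{r-1}(1-\eta)\big(a^r+\|v\|^r\big)+8^r\|w\|^r.
\end{equation}
This is clear if $a^r+\|v\|^r=0$. Otherwise we divide the values of $a,u,v,w$ at this point by a common positive number so that $a^r+\|v\|^r=2$. If $\|(u+v)/2\|^r\le1-\eta$, then (\ref{3.8}) holds.

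In the remaining case $\|(u+v)/2\|>7/8$, and $\|u-v\|<1/(8M)$ by Lemma \ref{L22}. Hence $\|u\|>3/4$ and $\|v\|>3/4$. Since $r\le2$ we get $a^r<2-9/16$, and so $a<3/2<2\|u\|$. The point therefore belongs to $G$. As $a\ge\|u\|>3/4$, inequality (\ref{3.7}) gives $\|w\|\ge3/8-1/8=1/4$. Consequently $\|u+v\|^r\le2^r\le8^r\|w\|^r$, which proves (\ref{3.8}).

To conclude, take expectations in (\ref{3.8}) and use (\ref{3.2}), (\ref{3.4}) and (\ref{3.6}).
\end{proof}

Since $\Gamma(1)\le M^r$, summing a geometric series gives the following bound.

\begin{corollary}\label{C33}
Let $C_0:=M^r+(8DM)^r/(2^\gamma-1)$. Then $\Gamma(m)\le C_0m^\gamma$ for $m=1,2,4,8,\dots$
\end{corollary}

We now remove the dependence on the length. Put
\[
p_*:=\frac r{1+\gamma}.
\]
By (\ref{3.2}) we have $1<p_*<2$.

\begin{lemma}\label{L34}
Consider a dyadic forcing with $\|d_j\|\le1$ for all $j$, and let $\nu$ be the random number of indices $j$ with $d_j\ne0$. Then
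\[
\PP(\|z\|>\lambda)\le(1+2C_0)\,\lambda^{-p_*}\,\E\nu,\qquad\forall\lambda>0.
\]
\end{lemma}

\begin{proof}
For $\lambda<1$ it suffices to note that $\PP(z\ne0)\le\PP(\nu\ge1)\le\E\nu$. Let $\lambda\ge1$, and let $m$ be the power of $2$ with $\lambda^{p_*}\le m<2\lambda^{p_*}$.

We keep only the first $m$ non zero impulses. Set $\xi_{n+1}:=0$ and $\sigma_{n+1}:=\tau$. Let $\rho_k$ be the $k$-th index $j$ with $d_j\ne0$, and put $\rho_k:=n+1$ if $k>\nu$. Since $\{\rho_k=j\}\in\F_{j-1}$, the variables $\rho_k-1$ form a non decreasing sequence of stopping times. Put $\mathcal G_k:=\F_{\rho_{k+1}-1}$ for $0\le k\le m$.

The variable $\sigma_{\rho_k}$ is $\mathcal G_{k-1}$-measurable and $\xi_{\rho_k}$ is $\mathcal G_k$-measurable. For $B\in\mathcal G_{k-1}$ we have $B\cap\{\rho_k=j\}\in\F_{j-1}$, whence
\[
\E(\one_B\,\xi_{\rho_k})=\sum_{j=1}^n\E\big(\one_{B\cap\{\rho_k=j\}}\,\xi_j\big)=0.
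\]
Thus $(\xi_{\rho_k},\sigma_{\rho_k})_{k\le m}$ and $\tau$ define a forcing of length $m$. Its response coincides with $z$ on $\{\nu\le m\}$, and $\sum_k\|\xi_{\rho_k}\|^r\le\nu$. By Markov's inequality and Corollary \ref{C33},
\[
\PP(\|z\|>\lambda)\le\PP(\nu>m)+\lambda^{-r}\Gamma(m)\,\E\nu\le\big(m^{-1}+C_0m^\gamma\lambda^{-r}\big)\E\nu.
\]
The lemma follows because $\gamma<1$ and $\gamma p_*-r=-p_*$.
\end{proof}

\begin{proposition}\label{P35}
There are $p\in(1,2)$ and $K\ge1$, depending only on $X$ and $M$, such that every dyadic forcing, of any length $n$, satisfies
\begin{equation}\label{3.9}
\E\|z\|^p\le K\sum_{j=1}^n\E\|d_j\|^p.
\end{equation}
\end{proposition}

\begin{proof}
We argue as in the Marcinkiewicz interpolation theorem. Fix $1<p<s<p_*$. Put $b_k:=b\,2^{-k(1-s/p_*)}$ for $k\ge0$, with $b>0$ chosen so that $\sum_kb_k=1$. Given $\lambda>0$, write
\[
d_j=d_j'+\sum_{k\ge0}d_j^k,\qquad d_j':=d_j\one_{\{\|d_j\|>\lambda\}},\qquad d_j^k:=d_j\one_{\{2^{-k-1}\lambda<\|d_j\|\le2^{-k}\lambda\}}.
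\]
Each piece is $\F_{j-1}$-measurable. Keeping the same times, we get a decomposition $z=z'+\sum_kz^k$ into responses of dyadic forcings. The triangle and Markov inequalities give
\[
\PP(\|z'\|>\lambda)\le M\sum_j\E\,\frac{\|d'_j\|}\lambda.
\]
Lemma \ref{L34}, applied to $2^k\lambda^{-1}d_j^k$, gives
\[
\PP(\|z^k\|>b_k\lambda)\le(1+2C_0)\,b^{-p_*}2^{-ks}\sum_j\PP(d_j^k\ne0)
\le(1+2C_0)\,b^{-p_*}2^s\sum_j\E\,\frac{\|d_j^k\|^s}{\lambda^s}.
\]
Adding these bounds, we find a constant $C_1$, independent of $\lambda$ and of the forcing, such that
\[
\PP(\|z\|>2\lambda)\le C_1\sum_j\E\min\Big(\frac{\|d_j\|}\lambda,\frac{\|d_j\|^s}{\lambda^s}\Big).
\]
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. This yields
\[
2^{-p}\,\E\|z\|^p\le C_1\Big(\frac p{p-1}+\frac p{s-p}\Big)\sum_j\E\|d_j\|^p.\qedhere
\]
\end{proof}

\section{Construction of the norm}\label{S4}

From now on $\|\cdot\|$ is again the given norm of $X$.

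\begin{lemma}\label{L41}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $p$ and $K$ be as in (\ref{3.9}). There is a norm $|\cdot|_{\rm s}$, which is $p$-smooth with constant $(2K)^{1/p}$, such that
\[
\|x\|\le|x|_{\rm s}\le2M\|x\|\quad\text{and}\quad|S(t)x|_{\rm s}\le|x|_{\rm s},\qquad\forall x\in X,\ t\in\T.
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{4.1}
V(x):=\sup\Big\{\E\|S(\tau)x+z\|^p-2K\sum_{j=1}^n\E\|d_j\|^p\Big\}.
\end{equation}
The supremum runs over all dyadic forcings of all lengths, and $z$ denotes the response. The choice $d_j=0$, $\sigma_j=\tau=0$ and the estimate (\ref{3.9}) give
\[
\|x\|^p\le V(x)\le2M^p\|x\|^p.
\]
The function $V$ is a supremum of convex functions, hence convex. Multiplying all the $d_j$ by a scalar $c\ne0$ shows that $V(cx)=|c|^pV(x)$. Therefore $|x|_{\rm s}:=V(x)^{1/p}$ is absolutely homogeneous and has a convex unit ball. It is a norm with the stated bounds.

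Let $t\in\T$. Adding $t$ to $\tau$ and to all the $\sigma_j$ leaves $z$ unchanged and replaces $S(\tau)x$ by $S(\tau)S(t)x$. Hence $V(S(t)x)\le V(x)$.

Finally let $x,y\in X$, and take two dyadic forcings, labelled $+$ and $-$. By appending zero impulses we may assume that they have the same length $n$. Form a dyadic forcing of length $n+1$ as follows. Put $d_1:=y$ and $\sigma_1:=0$. On $\{\omega_1=\pm1\}$ continue with the impulses and times of the forcing labelled $\pm$, read as functions of $\omega_2,\dots,\omega_{n+1}$. For this forcing, the expression in (\ref{4.1}) at $x$ equals the average of the expressions for the two given forcings at $x+y$ and $x-y$, minus $2K\|y\|^p$. Taking suprema,
\[
\tfrac12\big(V(x+y)+V(x-y)\big)\le V(x)+2K\|y\|^p\le V(x)+2KV(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
We may assume that $X$ is complex. Indeed, if $X$ is real, give its complexification the norm $\|x+iy\|:=\sup_\phi\|x\cos\phi+y\sin\phi\|$. This space is superreflexive, the complexified semigroup has the same bound $M$, and the norm constructed below can be restricted to $X$.

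Lemma \ref{L41} provides the norm $|\cdot|_{\rm s}$. Apply the same lemma to the semigroup $S(t)^*$ on $X^*$, and pass to the dual norm on $X=X^{**}$. This gives a norm $|\cdot|_{\rm c}$ which is $q_0$-convex for some $q_0<+\infty$, makes the semigroup contractive, and satisfies $(2M)^{-1}\|x\|\le|x|_{\rm c}\le\|x\|$.

Let $|\cdot|_*$ be the interpolation norm between $|\cdot|_{\rm c}$ and $|\cdot|_{\rm s}$ with parameter $1/2$. By Lemma \ref{L23} it makes the semigroup contractive, and it is $p_1$-smooth and $q_1$-convex for some $p_1>1$ and $q_1<+\infty$. Since $|x|_{\rm c}\le|x|_{\rm s}\le4M^2|x|_{\rm c}$, we have $|x|_{\rm c}\le|x|_*\le2M|x|_{\rm c}$. Hence
\[
(2M^2)^{-1}\cN(x)\le|x|_*\le2M\,\cN(x).
\]
Choose $\theta\in(0,1)$ with $(4M^3)^\theta\le1+\varepsilon$. Let $|\cdot|$ be $(2M^2)^\theta$ times the interpolation norm between $\cN$ and $|\cdot|_*$ with parameter $\theta$. A second application of Lemma \ref{L23} gives i), ii) and iii). All the exponents and constants used depend only on $X$, $M$ and $\varepsilon$.
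\end{proof}

\section{Exponential dichotomy and other applications}\label{S5}

Let $\{U(t,s)\}_{t\ge s}\subset\cL(X)$ be an evolution family on $\R$, so that $U(t,t)=I$ and $U(t,l)U(l,s)=U(t,s)$ for $t\ge l\ge s$. It has an \emph{exponential dichotomy} with constant $\kappa\ge1$ and exponent $\beta>0$ if there are projections $\Pi^+(t)$ and $\Pi^-(t)=I-\Pi^+(t)$ with the following properties for all $t\ge s$.
\begin{itemize}
\item[a)] $\Pi^\pm(t)U(t,s)=U(t,s)\Pi^\pm(s)$, and $U(t,s)$ maps $\Pi^-(s)X$ bijectively onto $\Pi^-(t)X$.
\item[b)] The operators $U^+(t,s):=U(t,s)\Pi^+(s)$ and $U^-(s,t):=(U(t,s)|_{\Pi^-(s)X})^{-1}\Pi^-(t)$ have norm at most $\kappa e^{-\beta(t-s)}$.
\end{itemize}
The usual adapted norms remove $\kappa$ by taking a supremum as in (\ref{1.2}). We can remove it with uniformly convex and uniformly smooth norms, without any loss in $\beta$.

\begin{corollary}\label{C51}
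Suppose that Assumption \ref{A2} holds and that $U$ has an exponential dichotomy with constant $\kappa$ and exponent $\beta$. There are norms $|\cdot|_t$, $t\in\R$, which are $p$-smooth and $q$-convex with $p>1$, $q<+\infty$ and a constant all independent of $t$, such that $\|x\|\le|x|_t\le4\kappa^2\|x\|$ and, for $t\ge s$,
\[
\begin{array}{ll}
|U(t,s)x|_t\le e^{-\beta(t-s)}|x|_s,&\quad\forall x\in\Pi^+(s)X,\\[1mm]
|U(t,s)x|_t\ge e^{\beta(t-s)}|x|_s,&\quad\forall x\in\Pi^-(s)X.
\end{array}
\]
\end{corollary}

\begin{proof}
We use an evolution semigroup in the manner of Howland \cite{Howland}. Let $\mathbf X:=\ell^2(\R;X)\oplus_2\ell^2(\R;X)$, where $\R$ carries the counting measure. Put $\mathbf S(0):=I$ and, for $h>0$,
\[
\mathbf S(h)(f,g):=e^{\beta h}\big(U^+(\cdot,\cdot-h)f(\cdot-h),\;U^-(\cdot,\cdot+h)g(\cdot+h)\big).
\]
This is a semigroup bounded by $\kappa$ on a superreflexive space. Let $|\cdot|$ be the norm given by Theorem \ref{TH1} with $\varepsilon=1$, and set
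\[
j_tx:=\big(\one_{\{t\}}\Pi^+(t)x,\;\one_{\{t\}}\Pi^-(t)x\big),\qquad|x|_t:=\sqrt2\,|j_tx|.
\]
We have $\|x\|\le\sqrt2\|j_tx\|\le2\kappa\|x\|$, which gives the bounds on $|\cdot|_t$. Since $j_t$ is linear, $|\cdot|_t$ inherits (\ref{1.3}) and (\ref{1.4}). The last two inequalities follow from the contractivity of $\mathbf S$ and the identities
\[
\begin{array}{ll}
\mathbf S(t-s)j_sx=e^{\beta(t-s)}j_tU(t,s)x,&\quad x\in\Pi^+(s)X,\\[1mm]
\mathbf S(t-s)j_tU(t,s)x=e^{\beta(t-s)}j_sx,&\quad x\in\Pi^-(s)X.
\end{array}
\]
\end{proof}

\begin{remark}
For the non densely defined problems $u'=(A+B(t))u+f$ studied in \cite{MS}, the dichotomy is equivalent to the existence of a unique bounded integrated solution for each bounded continuous $f$ \cite[Theorem 1.10]{MS}. When this condition holds, Corollary \ref{C51} applies as soon as $\overline{D(A)}$ is superreflexive. The ambient space need not be.
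\end{remark}

The next corollary contains the theorem of Guirao and H\'ajek \cite{GH}, with one norm for both properties and with moduli of power type.

\begin{corollary}\label{C53}
Suppose that Assumption \ref{A2} holds. Let $(P_k)_{k\ge1}$ be uniformly bounded projections on $X$ with $P_kP_l=P_{\min(k,l)}$. Then all the $P_k$ are contractions for an equivalent norm which is $p$-smooth and $q$-convex for some $p>1$ and $q<+\infty$.
\end{corollary}

\begin{proof}
Let $M\ge1$ bound the norms $\|P_k\|$. For $N\ge2$ put $\mu_k:=\exp(-N^{2k-2N-1})$ for $1\le k\le N$, and $\mu_{N+1}:=0$. With $P_0:=0$, the operator $T_N:=\sum_{k=1}^N\mu_k(P_k-P_{k-1})$ satisfies
\[
T_N^m=\sum_{k=1}^N(\mu_k^m-\mu_{k+1}^m)P_k,\qquad m\ge1.
\]
The coefficients are non negative with sum at most $1$, so $\|T_N^m\|\le M$. For fixed $k$ and $m=N^{2N-2k}$, the coefficient of $P_k$ is at least $e^{-1/N}-e^{-N}$. Hence $\|T_N^m-P_k\|\to0$ as $N\to+\infty$.

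Apply Theorem \ref{TH1} to each $T_N$ with $\varepsilon=1$. The resulting norms lie between $\|\cdot\|$ and $2M\|\cdot\|$ and have the same $p$, $q$ and $C$. Their pointwise limit along a free ultrafilter is the required norm.
\end{proof}

We turn to the ergodic averages $A_n:=\frac1n\sum_{k=0}^{n-1}T^k$. On $q$-convex spaces, Avigad and Rute \cite{AR} proved a variational inequality when the powers of $T$ are bounded both above and below, and a bound on the number of fluctuations when $T$ is a contraction. By Theorem \ref{TH1} their argument for contractions applies to every power bounded operator. We include it for completeness.

\begin{corollary}\label{C54}
Suppose that Assumption \ref{A2} holds and that $\|T^n\|\le M$ for all $n\in\N$. There are finite constants $s$ and $C'$, depending only on $X$ and $M$, such that
\[
\sum_{k\ge1}\|A_{n_k}x-A_{n_{k-1}}x\|^s\le C'\|x\|^s
\]
for all $x\in X$ and all integers $1\le n_0<n_1<\cdots$.
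\end{corollary}

\begin{proof}
We use the norm of Theorem \ref{TH1} with $\varepsilon=1$, and assume that $|x|\le1$. Let $0<h\le1$ and $\delta:=(2q)^{-1}(h/(2C))^q$. Call a pair $n<n'$ a jump if $|A_{n'}x-A_nx|\ge h$, and call $b:=\max(|A_nx|,|A_{n'}x|)\le1$ its height.

Since $|A_{n'}-A_n|\le2(n'-n)/n'$, a jump satisfies $n'\ge(1+h/2)n$. By (\ref{1.4}), the midpoint $y$ of $A_nx$ and $A_{n'}x$ satisfies $|y|^q\le b^q-2q\delta$, so that $|y|\le b-2\delta$. Moreover $|A_mA_k-A_m|\le k/m$ for all $k,m\ge1$. Therefore
\[
|A_mx|\le|A_my|+n'/m\le b-\delta,\qquad\forall m\ge n'/\delta.
\]
List the jumps among the pairs $(n_{k-1},n_k)$ in increasing order, with heights $b_1,b_2,\dots$ Let $l$ be the least integer with $(1+h/2)^{l-1}\ge1/\delta$. The preceding bounds give $b_{i+l}\le b_i-\delta$. So there are at most $l(1+1/\delta)=O(h^{-q-2})$ jumps. Summing over $h=1,\frac12,\frac14,\dots$ proves the result with $s=q+3$.
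\end{proof}

\section{Examples}\label{S6}

\noindent\textbf{Two commuting operators:} Step 2 of Lemma \ref{L32} uses the fact that a finite set of times has a largest element. This is false in $\N^2$, and the following construction exploits that failure.

Let $\mathbb K$ be the scalar field and let $\delta>0$. On the Euclidean space $\mathbb K^2$ consider the projections
\[
R_\pm(x_1,x_2):=(x_1\pm\delta x_2,\,0).
\]
They have norm at most $1+\delta$. They also have the same range, so $R_\pm R_+=R_+$ and $R_\pm R_-=R_-$.

Let $\mathcal I$ be the set of non empty finite intervals of $\N$. Call the intervals $[k2^m,(k+1)2^m)\cap\N$, with $k,m\in\N$, dyadic. For $I\in\mathcal I$ let $\widehat I$ be the smallest dyadic interval containing $I$. For $J\subset I$ in $\mathcal I$ put
\[
R(J,I):=\begin{cases}
\mathrm{Id}&\text{if }\widehat J=\widehat I,\\
R_+&\text{if $J$ lies in the right half of }\widehat I,\\
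R_-&\text{if $J$ lies in the left half of }\widehat I.
\end{cases}
\]
Exactly one case occurs (singletons have no halves).

\begin{lemma}\label{L61}
If $L\subset J\subset I$ belong to $\mathcal I$, then $R(L,J)R(J,I)=R(L,I)$.
\end{lemma}

\begin{proof}
If $\widehat J=\widehat I$, then $R(J,I)=\mathrm{Id}$ and $R(L,J)=R(L,I)$. Otherwise $J$ and $L$ lie in the same half of $\widehat I$. Then $R(J,I)=R(L,I)$ is one of $R_\pm$, and $R(L,J)$ is the identity on its range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Let $H:=\ell^2(\mathcal I;\mathbb K^2)$. Write $x_I$ for the element of $H$ equal to $x\in\mathbb K^2$ at $I$ and to zero elsewhere. For $m,n\in\N$ and $I=[a,b]$, define
\[
W(m,n)\,x_I:=\big(R(J,I)x\big)_J\quad\text{with}\quad J=[a+m,b-n],
\]
and $W(m,n)x_I:=0$ if $J$ is empty. Distinct intervals $I$ give distinct non empty intervals $J$, so $\|W(m,n)\|\le1+\delta$. By Lemma \ref{L61}, the operators $W_1:=W(1,0)$ and $W_2:=W(0,1)$ commute, and $W(m,n)=W_1^mW_2^n$.

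If $I$ is not a singleton, its right end point lies in the right half of $\widehat I$. Hence $W_1$ involves only the matrices $\mathrm{Id}$ and $R_+$. It becomes a contraction when $\mathbb K^2$ is given an inner product for which $R_+$ is orthogonal. So $W_1$ is similar to a contraction. The same argument with $R_-$ applies to $W_2$.

Suppose that $W_1$ and $W_2$ are contractions for a uniformly smooth norm with $\|\cdot\|\le|\cdot|\le c\|\cdot\|$. Its modulus of smoothness
\[
\rho(h):=\sup\big\{\tfrac12(|x+y|+|x-y|)-1:\ |x|=1,\ |y|\le h\big\}
\]
is $o(h)$, so we can fix $h>0$ with $\rho(ch)<\delta h$. Put $u_I:=(1,0)_I$, $v_I:=(0,1)_I$ and
\[
m_k:=\inf\{|u_I|:\ I\text{ is dyadic with }2^k\text{ elements}\}\in[1,c].
\]
Let $I$ be dyadic with $2^k$ elements, $k\ge1$, and let $I_+$ and $I_-$ be its right and left halves. Then
\[
W_1^{2^{k-1}}(u_I+hv_I)=(1+\delta h)u_{I_+},\qquad W_2^{2^{k-1}}(u_I-hv_I)=(1+\delta h)u_{I_-}.
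\]
It follows that
\[
(1+\delta h)\,m_{k-1}\le\tfrac12\big(|u_I+hv_I|+|u_I-hv_I|\big)\le(1+\rho(ch))\,|u_I|.
\]
Taking the infimum over $I$ shows that $m_k$ grows geometrically, which contradicts $m_k\le c$.

Finally put $T_i:=W_i\oplus W_i^*$ on $H\oplus H$. These operators commute and satisfy i) and ii). Consider an equivalent norm for which both are contractions. It is not uniformly smooth, as one sees by restricting it to the first summand. If it were uniformly convex, the dual of its restriction to the second summand would be a uniformly smooth norm for which $W_1$ and $W_2$ are contractions. This proves iii).
\end{proof}

\medskip
\noindent\textbf{Dependence of the exponents on $M$:} As in \cite{VW}, we use a multiplier on a conditional trigonometric basis.

\begin{proposition}\label{P62}
For each $q\in[2,+\infty)$ there is a power bounded operator on a Hilbert space which is not a contraction for any equivalent $q$-convex norm. Its adjoint is not a contraction for any equivalent $\frac q{q-1}$-smooth norm.
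\end{proposition}

\begin{proof}
Choose $\alpha\in(0,1)$ with $q(1-\alpha)<2$. Let $H$ be the closed span of the functions $e_k(\phi):=e^{ik\phi}$, $k\ge1$, in $L^2((-\pi,\pi),|\phi|^\alpha d\phi)$. By Babenko's theorem \cite{Babenko} they form a Schauder basis of $H$, so the partial sum projections $P_k$ are uniformly bounded. The norm $\|e_k\|$ does not depend on $k$, and for all $N,L\ge1$
\begin{equation}\label{6.1}
\|e_{N+1}+\dots+e_{N+L}\|^2\le\int_{-\pi}^\pi\min(L,\pi/|\phi|)^2|\phi|^\alpha\,d\phi\le C_\alpha L^{1-\alpha}.
\end{equation}
Let $\mu_k:=\exp(-2^{-k^2})$ and $Te_k:=\mu_ke_k$. Then
\[
T^m=I-\sum_{k\ge1}(\mu_{k+1}^m-\mu_k^m)P_k.
\]
The coefficients are non negative with sum at most $1$, so $T$ is power bounded. For $m=2^{k^2+k}$ the coefficient of $P_k$ tends to $1$ as $k\to+\infty$, and hence $\|T^m-(I-P_k)\|\to0$.

Suppose that $T$ is a contraction for an equivalent $q$-convex norm $|\cdot|$. Then $\limsup_k|I-P_k|\le1$. Fix $L$ and put $x_k:=\sum_{j=k+1}^{N+L}e_j$ for $N\le k\le N+L$. For $k>N$ we have $x_{k-1}-x_k=e_k$ and $(I-P_k)\frac{x_{k-1}+x_k}2=x_k$. So (\ref{1.4}) gives, as $N\to+\infty$,
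\[
|x_k|^q+c\le\tfrac12\big(|x_{k-1}|^q+|x_k|^q\big)+o(1),
\]
where $c>0$ is independent of $k$, $N$ and $L$. Summing over $N<k\le N+L$ gives $2cL\le|x_N|^q+o(1)$. By (\ref{6.1}) we obtain $L=O(L^{q(1-\alpha)/2})$, which is false for large $L$. The statement on the adjoint follows by duality.
\end{proof}

\medskip
\noindent\textbf{Absence of dilations:} The last example shows that Theorem \ref{TH1} cannot be reduced to the case of groups by a dilation of the usual form.

\begin{proposition}\label{P63}
There is an isometry $T$ on a closed subspace $X$ of $\ell^4$ which has no representation
\[
T^n=QW^nJ,\qquad\forall n\in\N,
\]
with $Y$ a reflexive space, $J\in\cL(X,Y)$, $Q\in\cL(Y,X)$, and $W\in\cL(Y)$ invertible with $\sup_{n\in\mathbb Z}\|W^n\|<+\infty$.
\end{proposition}

\begin{proof}
By \cite{Davie}, $\ell^4$ has a closed subspace $E$ without the approximation property. Choose finite dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union in $E$. Let $X$ be the $\ell^4$-sum of the $E_n$, and let $T(x_1,x_2,\dots):=(0,x_1,x_2,\dots)$. Denote by $i_n:E_n\to X$ and $\pi_n:X\to E_n$ the coordinate maps.

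Suppose that a representation exists. The operators $J_m:=W^{-m}Ji_m:E_m\to Y$ and $Q_n:=\pi_nQW^n:Y\to E$ are uniformly bounded, and
\[
Q_nJ_mx=x,\qquad\forall x\in E_m,\ n\ge m.
\]
Since $Y$ and $E$ are reflexive, pointwise weak limits along a free ultrafilter define bounded operators $J_\infty:E\to Y$ (first on $\bigcup_mE_m$, then by density) and $Q_\infty:Y\to E$. Passing to the limit in $n$ and then in $m$ gives $Q_\infty J_\infty=I$.

Thus the identity of $E$ lies in the weak operator closure of the bounded set of finite rank operators $Q_nJ_\infty$. It therefore lies in the strong operator closure of their convex hull. Bounded strong convergence is uniform on compact sets, so $E$ has the approximation property. This is a contradiction.
\end{proof}

\end{document}
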